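\documentclass{amsart}
\usepackage{amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\pt}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A two-point maximum principle]{Optimal regularity of a gradient
degenerate Neumann problem by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that harmonic functions satisfying the boundary condition
$\min\{\pt_1u,|\gd'u|\}=0$ in the viscosity sense are $C^{1,\frac12}$ up to the
boundary. Feldman and Huang proved this in dimension $d=2$, and in $d\ge3$ for
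solutions taking finitely many values on the contact set. Our argument works in
every dimension and does not need that assumption. It uses no monotonicity
formula and no improvement of flatness iteration. Instead, the maximum principle
bounds the product of a tangential derivative at one point and the normal
derivative at another.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the boundary regularity of viscosity solutions of
\begin{equation}\label{e.main}
\begin{cases}
\Delta u=0&\text{in }B_1^+,\\
\min\{\pt_1u,|\gd'u|\}=0&\text{on }B_1',
\end{cases}
\end{equation}
where $B_1^+$ is the upper half $\{x_1>0\}$ of the unit ball of $\R^d$, $B_1'$
is its flat face, and $\gd'=(\pt_2,\dots,\pt_d)$. Feldman and Huang \cite{FH}
introduced this problem and showed that $u$ is locally constant on the
\emph{contact set}, the part of $B_1'$ where $\pt_1u>0$ in the viscosity sense.

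Solutions of the Signorini problem, whose boundary condition is
$\min\{\pt_1u,-u\}=0$, solve \eqref{e.main} and vanish on their contact set. A
general solution may take different values on different components of the
contact set. This produces an error term in Almgren's frequency formula, and
for this reason the result of \cite{FH} in dimension $d\ge3$ is conditional. We
work with the derivatives of $u$, which do not see these values.

\subsection{Main results}

\begin{theorem}\label{t.main}
Let $d\ge2$ and let $u$ be a viscosity solution of \eqref{e.main}. Then
$u\in C^{1,\frac12}_{\mathrm{loc}}(B_1^+\cup B_1')$ and
\[
\|u\|_{C^{1,\frac12}(\overline{B_{1/2}^+})}\le C\|u\|_{L^\infty(B_1^+)},
\]
where $C$ depends only on $d$.
\end{theorem}

The solution $-\operatorname{Re}(x_2+ix_1)^{3/2}$ shows that the exponent is
sharp. For $d=2$ the theorem is \cite[Theorem 1.1]{FH}. For $d\ge3$ it contains
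\cite[Theorem 1.2]{FH}, where $u$ is assumed to take finitely many values on the
contact set and $C$ depends on the smallest gap between them. It also rules out
the points of non-differentiability left open by \cite[Theorem 1.4]{FH}. To our
knowledge the unconditional statement is new.

The theorem is a quick consequence of the estimate
\begin{equation}\label{e.product}
|\gd'u(x)|\,|\pt_1u(y)|\le C\|u\|_{L^\infty(B_1^+)}^2\,|x-y^*|
\qquad\text{for }x,y\in B_{1/4}^+,
\end{equation}
in which $y^*$ is the reflection of $y$ in $\{x_1=0\}$.

\subsection{Ideas of the proof}

\subsubsection{Continuity of the gradient}
After a Lipschitz estimate, we show that $\gd u$ tends to zero at the free
boundary. If it did not, a blow-up along points where $|\gd u|$ is
asymptotically largest would be linear and nonzero. But a solution close to a
nonzero linear function has no free boundary near the origin.

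\subsubsection{The two-point estimate}
For $i\ge2$, the even extensions of $v=|\pt_iu|$ and $w=|\pt_1u|$ are now
continuous and harmonic where positive, and $vw=0$ on $B_1'$. We compare
$v(x)w(y)$ with
\begin{equation}\label{e.Phi}
\Phi(x,y):=|x-y|+|x-y^*|.
\end{equation}
This function comes from the solution $-\operatorname{Re}(x_2+ix_1)^{3/2}$, for
which $v$ and $w$ are multiples of $V=\operatorname{Re}\sqrt{x_2+ix_1}$ and
$W=\operatorname{Im}\sqrt{x_2+ix_1}$. At any pair of points not on a common
vertical line, $\Phi$ is touched from below by a translated and rotated copy of
$4V(x)W(y)$. This is what makes $\Phi$ a barrier.

\subsubsection{From the product to the exponent $\frac12$}
By \eqref{e.product}, on a ball of radius $t/2$ centered at height $t$, one of
$\gd'u$ and $\pt_1u$ is $O(t^{1/2})$. Either bound gives
$\pt_1D^2u=O(t^{-3/2})$ at the center, and it remains to integrate.

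\subsection{Motivations and literature}

\subsubsection{The gradient degenerate problem}
Problem \eqref{e.main} describes flat solutions of a Bernoulli problem with a
discontinuous anisotropy \cite{FH}. Related boundary conditions arise in the
homogenization of oscillating Neumann conditions \cite{FH2}.

In $d=2$, the regularity proof in \cite{FH} combines nontangential limits of
$\gd u$ with Lewy's device of squaring the complex gradient. In $d\ge3$ it also
uses Almgren's formula, three improvement of flatness lemmas, a $C^{1,\alpha}$
iteration, and a classification of homogeneous solutions by the
Alt--Caffarelli--Friedman formula. None of these tools is needed here.

We do keep the opening steps of \cite{FH}, and we prove them in full.
Lemma \ref{l.facet} is the barrier argument of \cite[Section 2.3]{FH}.
Lemma \ref{l.lip} is the part we need of the Lipschitz estimate in
\cite[Section 3]{FH}, which follows the doubling method of Ishii and Lions
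\cite{IL} as used by Imbert and Silvestre \cite{IS}. Its proof is shortened by
localizing in one variable only, and does not use the Jensen--Ishii lemma. That
a large tangential slope forces the Neumann condition was observed in
\cite[Section 4]{FH}. The blow-up along a maximizing sequence for $|\gd u|$ is
borrowed from the work of Alt and Caffarelli \cite{AlC} on the one-phase problem.

\subsubsection{Thin obstacles and segregated traces}
Optimal regularity for the Signorini problem in all dimensions is due to
Athanasopoulos and Caffarelli \cite{AC}, who used semiconvexity and a
monotonicity formula. Later proofs \cite{ACS,Car}, and the recent quasilinear
theory \cite{Sp}, go through the frequency function.

Pairs of functions whose product vanishes on a hyperplane were studied by
Terracini, Verzini and Zilio \cite{TVZ}; see also \cite{DT}. They proved a
monotonicity formula of Alt--Caffarelli--Friedman type with an exponent
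$\nu\in(0,\frac12]$, leaving open whether $\nu=\frac12$. This is the closest
predecessor we know of Proposition \ref{p.product}, which is a pointwise product
bound with the scaling of $\nu=\frac12$. A two-point maximum principle for a
product of gradients also appears, for the $p$-Laplacian, in \cite{Cp}.

\subsection{Outline}
Section \ref{s.prelim} contains the definitions and two barrier lemmas. We prove
that solutions are Lipschitz in Section \ref{s.lip} and $C^1$ in
Section \ref{s.C1}. Section \ref{s.two}, which can be read on its own, contains
the two-point estimate. Theorem \ref{t.main} is proved in Section \ref{s.opt}.
Only textbook properties of harmonic functions are used without proof.

\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
\begin{itemize}
\item Points of $\R^d$ are written $x=(x_1,x')$, and $x^*=(-x_1,x')$. The words
\emph{even} and \emph{odd} refer to the map $x\mapsto x^*$.
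\item $B_r(x)$ is an open ball, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_1>0\}$ and
$B_r'=B_r\cap\{x_1=0\}$.
\item $C$ denotes positive constants depending only on $d$.
\end{itemize}

\subsection{Viscosity solutions}
Touching is understood locally and relative to $\overline{B_1^+}$.

\begin{definition}\label{d.sol}
A function $u\in C(\overline{B_1^+})$ is a \emph{(viscosity) solution} of
\eqref{e.main} if it is harmonic in $B_1^+$ and, for all $x\in B_1'$ and all
smooth $\varphi$,
\begin{enumerate}
\item[(a)] if $\varphi$ touches $u$ from above at $x$, then
$\pt_1\varphi(x)\ge0$;
\item[(b)] if $\varphi$ touches $u$ from below at $x$, then
$\pt_1\varphi(x)\le0$ or $\gd'\varphi(x)=0$.
\end{enumerate}
\end{definition}

In \cite{FH}, (a) is required only when $\Delta\varphi(x)<0$, and (b) only when
$\Delta\varphi(x)>0$. This is equivalent: replace $\varphi$ by
$\varphi\pm(\ep x_1-\ep^{-1}x_1^2)$ and let $\ep\to0$.

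The conditions are invariant under tangential translations, dilations, addition
of constants and multiplication by positive constants. They also pass to uniform
limits $u_k\to u$. Indeed, we may assume that $\varphi$ touches $u$ strictly at
$x$ and that $\Delta\varphi(x)$ has the sign just mentioned. Then $u_k-\varphi$
has local extrema of the same kind at points tending to $x$. These lie on $B_1'$
since $u_k$ is harmonic, and (a) or (b) follows in the limit.

\subsection{Dirichlet points, Neumann points and the free boundary}
Let $\Da_u$ be the set of points of $B_1'$ near which $u|_{B_1'}$ is constant,
and let $\Na_u$ be the set of points of $B_1'$ near which the even extension of
$u$ is harmonic. Both are relatively open. We call
\[
\Gamma_u:=B_1'\setminus(\Da_u\cup\Na_u)
\]
the \emph{free boundary}. (These sets are defined differently from their
counterparts in \cite{FH}.) Near $x\in\Da_u$ the odd extension of $u-u(x)$ is
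harmonic, so $u$ is smooth up to $\Da_u\cup\Na_u$. At a point of
$\Da_u\cap\Na_u$ the odd and even extensions would agree by analyticity. Hence
$\Da_u\cap\Na_u=\emptyset$ unless $u$ is constant.

We need one criterion for each of the two sets.

\begin{lemma}\label{l.facet}
If $u$ is a solution with $u(0)=0$ and $u\ge x_1-\frac1{8d}$ in $B_1^+$, then
$0\in\Da_u$.
\end{lemma}

\begin{proof}
For $s\in B_{1/4}'$ consider the harmonic polynomial
\[
\varphi_s(x)=\tfrac12(x_1+x_1^2)-\tfrac1{2d}|x-s|^2.
\]
The function $u-\varphi_s$ is less than $\frac1{32d}$ at the origin, and at
least $\frac9{32d}-\frac1{8d}=\frac5{32d}$ on $\pt B_1\cap\{x_1\ge0\}$. Its
minimum over $\overline{B_1^+}$ is therefore attained at a point of $B_1'$.
There $\pt_1\varphi_s=\frac12$, so $\gd'\varphi_s=0$ by (b), and the point is
$s$. Thus $u(x)\ge u(s)-\frac1{2d}|x-s|^2$ for all $x,s\in B_{1/4}'$. Exchanging
$x$ and $s$, we see that $u|_{B_{1/4}'}$ has zero derivative everywhere.
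\end{proof}

\begin{lemma}\label{l.neumann}
Let $u$ be a solution and let $p\in\R^d$ have $p_1=0$. If
$\sup_{B_{1/2}^+}|\gd u-p|<|p|$, then $0\in\Na_u$.
\end{lemma}

\begin{proof}
The Lipschitz constant of $u-p\cdot x$ on $B_{1/2}'$ is less than $|p|$. So if
$\varphi$ touches $u$ from below at a point of $B_{1/2}'$, then
$\gd'\varphi\ne0$ there, and (b) gives $\pt_1\varphi\le0$.

Let $h$ be harmonic in $B_{1/2}$ and equal on $\pt B_{1/2}$ to the even
extension of $u$. Then $h$ is even, so $\pt_1h=0$ on $B_{1/2}'$. By (a) and the
previous paragraph, for $\ep>0$ neither of the harmonic functions
$\pm(u-h)+\ep x_1$ attains its maximum over $\overline{B_{1/2}^+}$ on
$B_{1/2}'$. Both maxima are thus attained on $\pt B_{1/2}$, and
$|u-h|\le\ep$. Hence $u=h$.
\end{proof}

\section{Lipschitz regularity}\label{s.lip}

\begin{lemma}\label{l.lip}
Set $L=300d$. Let $p\in\R^d$ have $p_1=0$, and assume that $p=0$ or $|p|>L$. If
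$u$ is a solution with $|u-p\cdot x|\le1$ in $B_1^+$, then $|\gd u-p|\le L$ in
$B_{1/2}^+$.
\end{lemma}

\begin{proof}
Let $\tilde u=u-p\cdot x$ and $\omega(t)=t-t^2/8$, so that
$\frac12\le\omega'\le1$ on $[0,2]$. Fix $z\in B_{1/2}^+$ and set
\[
\Psi(x,y)=\tilde u(x)-\tilde u(y)-L\omega(|x-y|)-32|x-z|^2,
\qquad x,y\in\overline{B_1^+}.
\]
It is enough to show that $\Psi\le0$, since taking $x=z$ then gives
$|\gd\tilde u(z)|\le L$.

Suppose that $\Psi$ has a positive maximum at $(x,y)$. Then $|x-z|<\frac14$ and
$0<|x-y|<4/L$, so $x,y\in B_1$. Write $j=(x-y)/|x-y|$ and
$\lambda=L\omega'(|x-y|)\in(0,L]$. If $x_1=0$, then freezing $y$ gives a test
function touching $u$ from above at $x$ with normal derivative
$\lambda j_1-64z_1<0$, contrary to (a). So $x_1>0$.

\emph{Case 1: $y_1>0$.} Let $R=I-2j\otimes j$. The function
$h\mapsto\Psi(x+h,y+Rh)$ has an interior maximum at $h=0$. Since $R$ is
orthogonal, both terms containing $\tilde u$ are harmonic in $h$. For small $h$
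the distance between the two points is $|x-y|+2j\cdot h$. The Laplacian in $h$
is therefore $L-64d>0$, a contradiction.

\emph{Case 2: $y_1=0$.} Freezing $x$ gives a test function touching $u$ from
below at $y$ with gradient $p+\lambda j$. As $j_1>0$, (b) forces
$p'+\lambda j'=0$. Thus $|p|\le L$, so $p=0$ and $j=e_1$. It follows that
\[
u(y+\xi)-u(y)\ge\lambda\xi_1-O(|\xi|^2)\qquad\text{for }\xi_1\ge0.
\]
Lemma \ref{l.facet}, applied to $(u(y+r\,\cdot)-u(y))/(\lambda r)$ with $r$
small, gives $y\in\Da_u$. Now $h\mapsto\Psi(x+h,y+(0,h'))$ has an interior
maximum at $h=0$. For small $h$ the term $\tilde u(y+(0,h'))$ is constant, and
the distance between the two points is $|x-y|+h_1$. The Laplacian in $h$ is
$L/4-64d>0$, again a contradiction.
\end{proof}

\section{Continuity of the gradient}\label{s.C1}

\begin{proposition}\label{p.C1}
If $u$ is a solution, then $\gd u$ extends continuously to $B_1^+\cup B_1'$, and
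$\gd u=0$ on $\Gamma_u$.
\end{proposition}

\begin{proof}
Since $u$ is smooth up to $\Da_u\cup\Na_u$, it suffices to show that, for each
$z\in\Gamma_u$,
\[
\ell:=\limsup_{B_1^+\ni x\to z}|\gd u(x)|
\]
is zero. It is finite by Lemma \ref{l.lip}, rescaled around $z$. Suppose that
$\ell>0$, and choose $x^k\in B_1^+$ with $x^k\to z$ and $\gd u(x^k)\to p$, where
$|p|=\ell$. For large $k$ let $z^k$ be a point of $\Gamma_u$ nearest to $x^k$,
and set
\[
r_k=|x^k-z^k|,\qquad \xi^k=\frac{x^k-z^k}{r_k},\qquad
u_k(x)=\frac{u(z^k+r_kx)-u(z^k)}{r_k}.
\]
Then $0\in\Gamma_{u_k}$. As $r_k\to0$ and $z^k\to z$, we have
$|\gd u_k|\le\ell+o(1)$ uniformly on each $B_R^+$. Along a subsequence,
$\xi^k\to\xi$ and $u_k$ converges locally uniformly on $\{x_1\ge0\}$ to a
solution $U$ with $U(0)=0$.

We claim that $U=p\cdot x$. The disc $B_1(\xi^k)\cap\{x_1=0\}$, if nonempty, is
connected and misses $\Gamma_{u_k}$, so it lies in $\Da_{u_k}$ or in
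$\Na_{u_k}$. By reflection, $u_k$ extends harmonically to $B_1(\xi^k)$, still
with $|\gd u_k|\le\ell+o(1)$. Since $\gd u_k(\xi^k)\to p$, the mean value
property gives
\[
\fint_{B_1(\xi^k)}|\gd u_k-\gd u_k(\xi^k)|^2
=\fint_{B_1(\xi^k)}|\gd u_k|^2-|\gd u_k(\xi^k)|^2\longrightarrow0.
\]
Hence $\gd U=p$ in $B_1(\xi)\cap\{x_1>0\}$, and the claim follows by
analyticity.

Because $p\cdot x$ is a solution, either $p=\ell e_1$ or $p_1=0$. In the first
case Lemma \ref{l.facet} applies to $u_k/\ell$ for large $k$ and gives
$0\in\Da_{u_k}$. In the second case choose positive $\ep_k\to0$ with
$|u_k-p\cdot x|\le\ep_k$ in $B_1^+$. For large $k$, Lemma \ref{l.lip} applies to
$u_k/\ep_k$ and $p/\ep_k$, and gives $|\gd u_k-p|\le L\ep_k<|p|$ in $B_{1/2}^+$.
Then $0\in\Na_{u_k}$ by Lemma \ref{l.neumann}. Both cases contradict
$0\in\Gamma_{u_k}$.
\end{proof}

\section{A two-point maximum principle}\label{s.two}

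The function $\Phi$ in \eqref{e.Phi} is even in each variable, and it vanishes
only when $x=y\in\{x_1=0\}$. We first describe what happens when a product
touches a multiple of $\Phi$ from below.

\begin{lemma}\label{l.touch}
Let $a,b\in\{x_1\ge0\}$, and let $f$ and $g$ be positive $C^2$ functions on
neighborhoods in $\R^d$ of $a$ and $b$ respectively. Suppose that
\[
f(x)g(y)\le M\Phi(x,y)\quad\text{near }(a,b),\quad\text{with equality at }(a,b).
\]
Then, with $f$ and its derivatives evaluated at $a$, and $g$ and its derivatives
at $b$,
\begin{align}
g|\gd f|+f|\gd g|&\ge M,\label{e.first}\\
g\Delta f+f\Delta g&\le0.\label{e.second}
\end{align}
\end{lemma}

\begin{proof}
Note that $M$ and $\Phi(a,b)$ are positive. Dilation by a factor $t$ about
$z=(0,a')$ multiplies $\Phi$ by $t$. Differentiating along this dilation at
$t=1$, we get
\[
g\,\gd f\cdot(a-z)+f\,\gd g\cdot(b-z)=M\Phi(a,b).
\]
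Both $|a-z|$ and $|b-z|$ are at most $|a-b^*|\le\Phi(a,b)$, which proves
\eqref{e.first}. For \eqref{e.second} we distinguish two cases.

\emph{Case 1: $a'\ne b'$.} The line through $(0,a')$ and $(0,b')$ contains a
point equidistant from $a$ and $b$. After a rigid motion in the tangential
variables, this point is the origin and $e_2$ is a positive multiple of
$(0,a'-b')$. Use cylindrical coordinates
\[
x=(r\sin\alpha,\,r\cos\alpha,\,x''),\qquad y=(s\sin\beta,\,s\cos\beta,\,y''),
\]
where $x'',y''\in\R^{d-2}$ are absent if $d=2$. At $(a,b)$ we have $r=s>0$,
$x''=y''=0$ and $0\le\alpha<\beta\le\pi$. We continue the angles smoothly to
nearby points. The functions
\[
V(x)=\sqrt r\cos\frac\alpha2,\qquad W(y)=\sqrt s\sin\frac\beta2
\]
are positive and harmonic near $a$ and $b$ respectively. With
$E(x,y)=(r-s)^2+|x''-y''|^2$, the law of cosines reads
\[
|x-y|^2=4rs\sin^2\frac{\beta-\alpha}2+E,\qquad
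|x-y^*|^2=4rs\sin^2\frac{\beta+\alpha}2+E.
\]
Both sines are positive at $(a,b)$. So, near $(a,b)$,
\[
\Phi(x,y)=2\sqrt{rs}\Big(\sin\frac{\beta-\alpha}2+\sin\frac{\beta+\alpha}2\Big)
+O(E)=4V(x)W(y)+O(E).
\]
Since $E(a,b)=0$, the quotients $F=f/V$ and $G=g/W$ satisfy
\begin{equation}\label{e.FG}
F(x)G(y)\le F(a)G(b)+O(E(x,y)).
\end{equation}
As $E$ vanishes quadratically at $(a,b)$, this gives $\gd F(a)=\gd G(b)=0$.

Let $R$ be the rotation in the $(x_1,x_2)$ variables that takes $a$ to $b$. Then
$E(x,Rx)=0$, so by \eqref{e.FG} the function $F(x)G(Rx)$ has a local maximum at
$x=a$. Its Laplacian there is $G\Delta F+F\Delta G$. Because $V$ and $W$ are
harmonic and $\gd F(a)=\gd G(b)=0$, we conclude that
\[
g\Delta f+f\Delta g=VW\,(G\Delta F+F\Delta G)\le0.
\]

\emph{Case 2: $a'=b'$.} This includes the possibility $a=b$. Here $a_1+b_1>0$,
so $|x-y^*|$ is smooth near $(a,b)$, and at $(a,b)$ its gradient in either
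variable is $e_1$. The function
\[
H(x,y)=M^{-1}f(x)g(y)-|x-y^*|
\]
satisfies $H\le|x-y|$, with equality at $(a,b)$. Hence, for small $h$,
\begin{equation}\label{e.H}
H(a+h,b)\le H(a,b)+|h|,\qquad H(a+h,b+h)\le H(a,b).
\end{equation}
So $q=\gd_xH(a,b)$ has $|q|\le1$, and $\gd_yH(a,b)=-q$. In other words,
$g\gd f=M(e_1+q)$ and $f\gd g=M(e_1-q)$, which gives
\[
fg\,\gd f\cdot\gd g=M^2(1-|q|^2)\ge0.
\]
Finally, $|(a+h)-(b+h)^*|=a_1+b_1+2h_1$ is affine in $h$. The second inequality
in \eqref{e.H} therefore yields $g\Delta f+f\Delta g+2\gd f\cdot\gd g\le0$, and
\eqref{e.second} follows.
\end{proof}

\begin{proposition}\label{p.product}
Let $v,w:B_1\to[0,1]$ be continuous and even. Suppose that each is harmonic on
the set where it is positive, and that $vw=0$ on $B_1'$. Then
\[
v(x)w(y)\le C\,\Phi(x,y)\qquad\text{for all }x,y\in B_{1/2}.
\]
\end{proposition}

\begin{proof}
Fix a smooth radial $\chi\ge0$ with $\chi=0$ in $B_{1/2}$ and $\chi=1$ outside
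$B_{3/4}$, and let $K=\max|\Delta\chi|$. For $\ep>0$ set
\[
f=e^{v-\chi-\ep}-1,\qquad g=e^{w-\chi-\ep}-1,\qquad
S=\{f\ge0\}\times\{g\ge0\}.
\]
The set $S$ is a compact subset of $B_1\times B_1$. On $S$ we have
$v(x),w(y)\ge\ep$, and hence $\Phi(x,y)>0$, because $vw=0$ on $B_1'$. We claim
that
\begin{equation}\label{e.claim}
f(x)g(y)\le12\sqrt K\,\Phi(x,y)\qquad\text{on }S.
\end{equation}
Since $e^t-1\ge t$, the proposition follows from this by letting $\ep\to0$.

We may assume that $f(x)g(y)/\Phi(x,y)$ has a positive maximum $M$ on $S$,
attained at $(a,b)$. By evenness we may take $a_1,b_1\ge0$. Near $a$ we have
$0<f<2$ and $v$ is harmonic, so
\[
\Delta f=\frac{|\gd f|^2}{1+f}-(1+f)\Delta\chi\ge\tfrac13|\gd f|^2-3K.
\]
The same holds for $g$ near $b$. Lemma \ref{l.touch} applies, and
\eqref{e.second} gives
\[
g|\gd f|^2+f|\gd g|^2\le9K(f+g)\le36K.
\]
By \eqref{e.first} and the Cauchy--Schwarz inequality,
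\[
M^2\le(f+g)\big(g|\gd f|^2+f|\gd g|^2\big)\le144K,
\]
which is \eqref{e.claim}.
\end{proof}

\section{Optimal regularity in dimension
\texorpdfstring{$d\ge2$}{d>=2}}\label{s.opt}

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume that $|u|\le1$, so that $|\gd u|\le L$ in $B_{1/2}^+$ by
Lemma \ref{l.lip}.

\emph{Step 1: the product estimate.} Fix $i\ge2$, and let $v$ and $w$ be the
even extensions of $|\pt_iu|/L$ and $|\pt_1u|/L$. By Proposition \ref{p.C1} they
are continuous, with $v=0$ on $\Da_u\cup\Gamma_u$ and $w=0$ on
$\Na_u\cup\Gamma_u$. In particular $vw=0$ on $B_1'$. The even extension of
$\pt_iu$ is harmonic across $\Na_u$. The even extension of $\pt_1u$ is harmonic
across $\Da_u$, being locally the $x_1$ derivative of an odd harmonic function.
So $v$ and $w$ are harmonic where they are positive. We apply
Proposition \ref{p.product} to $v(\cdot/2)$ and $w(\cdot/2)$ and sum over $i$.
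Since $\Phi(x,y)\le2|x-y^*|$ when $x_1,y_1\ge0$, this proves \eqref{e.product}.

\emph{Step 2: the Hessian.} Let
$Q=\{0<x_1\le\frac18,\ |x'|\le\frac1{32}\}$. For $x\in Q$ the ball
$B=B_{x_1/2}(x)$ lies in $B_{1/4}^+$, and \eqref{e.product} gives
\[
\sup_B|\gd'u|\cdot\sup_B|\pt_1u|\le Cx_1.
\]
One of the two factors is therefore at most $Cx_1^{1/2}$. Each entry of
$\pt_1D^2u$ is a second derivative of $\pt_1u$. It is also, up to sign, a sum of
second derivatives of components of $\gd'u$, because
$\pt_1^3u=-\sum_{i\ge2}\pt_1\pt_i(\pt_iu)$. Whichever factor is small, the
interior estimates for harmonic functions in $B$ give
\[
|\pt_1D^2u(x)|\le Cx_1^{-3/2}.
\]
On $Q\cap\{x_1=\frac18\}$ we have $|D^2u|\le C$, again by interior estimates.
Integrating in $x_1$, we obtain
\begin{equation}\label{e.hess}
|D^2u(x)|\le Cx_1^{-1/2}\qquad\text{in }Q.
\end{equation}

\emph{Step 3: the H\"older estimate.} Let $x,y\in B_{1/32}^+$ and $t=|x-y|>0$.
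The polygonal path through $x$, $x+te_1$, $y+te_1$, $y$ lies in $Q$. Integrating
\eqref{e.hess} along it gives
\[
|\gd u(x)-\gd u(y)|\le C\int_0^t\tau^{-1/2}\,d\tau+Ct\cdot t^{-1/2}
\le C|x-y|^{1/2}.
\]
Thus $\|u\|_{C^{1,1/2}(\overline{B_{1/32}^+})}\le C$. We apply this to
$u(z+(1-|z|)\,\cdot)$ for each $z\in B_1'$, and use interior estimates away from
$B_1'$. A covering argument gives both assertions of the theorem.
\end{proof}

\begin{remark}
When $d=2$ one can skip Section \ref{s.two} and finish with Lewy's device, as in
\cite[Section 5]{FH}. The function $F=\pt_1u-i\pt_2u$ is holomorphic, and by
Proposition \ref{p.C1} its square is continuous up to $B_1'$ and real there. If
$|u|\le1$, Schwarz reflection and Lemma \ref{l.lip} give $|(F^2)'|\le A$ in
$B_{1/4}^+$ for a universal $A$. On a segment of length $t$ in $B_{1/4}^+$,
either $|F|^2\le2At$ throughout, or $|F|^2\ge At$ throughout and so
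$|F'|\le\sqrt{A/t}$. In both cases the oscillation of $F$ on the segment is at
most $3\sqrt{At}$.
\end{remark}

\end{document}
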